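\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theo]{Remark}

\title[Polytopal Hilbert Geometries]{A Short Proof of the Lipschitz Characterisation of Polytopal Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Bernig and Vernicos that the Hilbert geometry of a polytope is bi-Lipschitz equivalent to Euclidean space. It rests on the fact that finitely many linear forms take only finitely many sign patterns. A short proof of the converse is included.
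\end{abstract}

\maketitle

\section*{Introduction and statement of results}

Every bounded open convex subset of $\R^n$ carries a distance defined by cross-ratios, its Hilbert distance. An ellipsoid gives hyperbolic space. A simplex gives a normed vector space (R.~Nussbaum \cite{nussbaum}, P.~de~la~Harpe \cite{dlharpe}), and no other convex set does (T.~Foertsch \& A.~Karlsson \cite{fk}).

When isometries are replaced by bi-Lipschitz maps, polytopes take the place of simplices. B.~Colbois \& P.~Verovic \cite{cv} proved that a Hilbert geometry which embeds quasi-isometrically in a finite-dimensional normed space is polytopal. In the other direction, B.~Colbois, C.~Vernicos \& P.~Verovic \cite{cvv} showed that polygons are bi-Lipschitz to the Euclidean plane. A.~Bernig \cite{bernig} and C.~Vernicos \cite{vernicos} then independently settled all dimensions.

\begin{theo}\label{main}
Let $\P\subset\R^n$ be an open convex polytope. There are a bijection $F\colon\P\to\R^n$ and a constant $L$ such that, for all $p,q\in\P$,
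$$
\frac1L\,\bigl\Vert F(p)-F(q)\bigr\Vert\leq d_\P(p,q)\leq L\,\bigl\Vert F(p)-F(q)\bigr\Vert .
$$
\end{theo}

Both of those proofs, which are compared in the survey \cite{survey}, study the Finsler metric near the faces of each dimension in turn. Vernicos cuts $\P$ into barycentric simplices and proves a comparison theorem on each of them. Bernig writes $\P=\{f_1>0,\ldots,f_m>0\}$ with $f_i$ affine, and introduces the map
$$
F=\sum_{i=1}^m(\ln f_i)\,\nabla f_i .
$$
He bounds its differential from below by an induction on the dimension of $\P$, passing through polyhedral cones, with a second induction on the dimension of the faces.

We keep Bernig's map. The main idea is to bound $\Vert F(q)-F(p)\Vert$ from below by a single scalar product, taken with a unit vector chosen from a finite list. This needs no subdivision, no induction and no Finsler metric.

We also shorten the proof of the Colbois--Verovic theorem, so that the whole characterisation stated in \cite{vernicos} is proved here.

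\begin{cor}\label{cor}
For a non-empty bounded open convex set $\C\subset\R^n$, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ is a polytope;
\item $(\C,d_\C)$ is bi-Lipschitz equivalent to an $n$-dimensional normed space;
\item $(\C,d_\C)$ is quasi-isometric to Euclidean $n$-space;
\item $(\C,d_\C)$ embeds isometrically in a finite-dimensional normed space;
\item $(\C,d_\C)$ embeds quasi-isometrically in a finite-dimensional normed space.
\end{enumerate}
\end{cor}

\subsection*{Note}
The map $F$ and its easy upper bound are Bernig's. He also proves that $F$ is injective by pairing $F(q)-F(p)$ with $q-p$ and observing that all terms of the resulting sum are non-negative. Our step is to replace $q-p$ by a fixed vector with the same sign pattern, which turns injectivity into the full lower bound. The principle that sign patterns give bounds independent of positive weights is known in numerical linear algebra: inequality \eqref{key} below is essentially the bound on scaled projections of G.~W.~Stewart \cite{stewart} and M.~J.~Todd \cite{todd}. The bijectivity of $F$, without estimates, is a form of Birch's theorem \cite{birch}. None of these results is assumed in what follows.

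\section{Definition of Hilbert geometries}

Throughout, $n\geq1$, and $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ are the Euclidean scalar product and norm of $\R^n$. A \textsl{convex domain} is a non-empty bounded open convex set $\C\subset\R^n$. Given distinct points $p,q\in\C$, let $a,b\in\partial\C$ be the ends of the chord through them, named so that $a,p,q,b$ lie in this order. The \textsl{Hilbert distance} is
$$
d_\C(p,q)=\frac12\ln\left(\frac{\Vert q-a\Vert}{\Vert p-a\Vert}\cdot\frac{\Vert p-b\Vert}{\Vert q-b\Vert}\right),\qquad d_\C(p,p)=0 .
$$

A \textsl{polytope} is a convex domain of the form
$$
\P=\{x\in\R^n\mid f_i(x)>0\text{ for }1\leq i\leq m\},\qquad f_i(x)=\langle\nu_i,x\rangle+\beta_i .
$$
Since $\P$ contains no line, no non-zero vector is orthogonal to all the $\nu_i$.

All we need about the distance is the following classical lemma, which goes back to G.~Birkhoff \cite{birkhoff}.

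\begin{lema}\label{birk}
\leavevmode
\begin{enumerate}
\item[(i)] If an affine function $f$ is positive on a convex domain $\C$, then $|\ln f(q)-\ln f(p)|\leq2\,d_\C(p,q)$ for all $p,q\in\C$.
\item[(ii)] If $p,q\in\P$ and $w_i=\ln f_i(q)-\ln f_i(p)$, then
$$
2\,d_\P(p,q)=\max_i w_i-\min_i w_i .
$$
\end{enumerate}
\end{lema}

\begin{proof}
We may assume $p\neq q$. Write $p=\lambda q+(1-\lambda)a$ and $q=\mu p+(1-\mu)b$, with $\lambda,\mu\in(0,1)$. By definition, $2\,d_\C(p,q)=-\ln\lambda-\ln\mu$. As $f(a)\geq 0$ and $f(b)\geq0$, we have $f(p)\geq\lambda f(q)$ and $f(q)\geq\mu f(p)$, that is,
$$
\ln\mu\leq\ln f(q)-\ln f(p)\leq-\ln\lambda .
$$
This gives (i). Equality holds on the right if $f(a)=0$, and on the left if $f(b)=0$. In a polytope, some $f_i$ vanishes at $a$ and some $f_j$ vanishes at $b$, whence (ii).
\end{proof}

\section{Polytopal Hilbert geometries are bi-Lipschitz to Euclidean space}

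Fix a polytope $\P$ as above, and consider the smooth map
$$
F\colon\P\to\R^n,\qquad F(x)=\sum_{i=1}^m\ln f_i(x)\,\nu_i .
$$
The proof has three steps.
\begin{enumerate}
\item We choose finitely many test vectors, one for each sign pattern.
\item We use them to compare $\Vert F(q)-F(p)\Vert$ with $d_\P(p,q)$.
\item We deduce that $F$ is onto.
\end{enumerate}

\subsection{The test vectors}

The \textsl{sign pattern} of a vector $v\in\R^n$ is
$$
\bigl(\operatorname{sign}\langle\nu_1,v\rangle,\ldots,\operatorname{sign}\langle\nu_m,v\rangle\bigr)\in\{-1,0,1\}^m .
$$
Non-zero vectors have at most $3^m$ sign patterns. For each pattern that occurs, choose one unit vector having it, and call it a \textsl{test vector}. Let $c>0$ be the smallest non-zero number among the finitely many $|\langle\nu_i,u\rangle|$, where $1\leq i\leq m$ and $u$ is a test vector. Put also $R=\sum_i\Vert\nu_i\Vert$.

\subsection{The two inequalities}

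\begin{prop}\label{mainprop}
For all $p,q\in\P$,
$$
2c\,d_\P(p,q)\leq\bigl\Vert F(q)-F(p)\bigr\Vert\leq2R\,d_\P(p,q).
$$
\end{prop}

\begin{proof}
Assume $p\neq q$ and put $w_i=\ln f_i(q)-\ln f_i(p)$, so that
$$
F(q)-F(p)=\sum_i w_i\,\nu_i .
$$
By Lemma \ref{birk}(i), $|w_i|\leq2\,d_\P(p,q)$ for every $i$, which gives the upper bound.

Let $u$ be the test vector with the same sign pattern as $q-p$. Since the logarithm is strictly increasing, $w_i$ has the sign of $f_i(q)-f_i(p)=\langle\nu_i,q-p\rangle$, which is the sign of $\langle\nu_i,u\rangle$. Hence $w_i\langle\nu_i,u\rangle\geq c\,|w_i|$ for every $i$, and
\begin{equation}\label{key}
\Bigl\Vert\sum_i w_i\,\nu_i\Bigr\Vert\geq\sum_i w_i\langle\nu_i,u\rangle\geq c\sum_i|w_i| .
\end{equation}
Finally, $\sum_i|w_i|\geq\max_i w_i-\min_i w_i=2\,d_\P(p,q)$ by Lemma \ref{birk}(ii).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
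By Proposition \ref{mainprop}, $F$ is injective and satisfies the required inequalities with $L=\max\{2R,1/(2c)\}$. It remains to show that every $z\in\R^n$ is a value of $F$.

Let $h(x)=\Vert F(x)-z\Vert^2$ and fix $o\in\P$. If $h(x)\leq h(o)$, then $\Vert F(x)-F(o)\Vert\leq2\sqrt{h(o)}$. By Proposition \ref{mainprop} and Lemma \ref{birk}(i), such an $x$ satisfies
$$
f_i(x)\geq e^{-\rho}f_i(o)\quad(1\leq i\leq m),\qquad\text{where }\rho=2\sqrt{h(o)}/c .
$$
These inequalities define a compact subset of $\P$. Therefore $h$ attains its minimum over the open set $\P$ at some point $x$. Put $r=F(x)-z$ and differentiate $h$ at $x$ in the direction $r$:
$$
0=\bigl\langle dF_x(r),r\bigr\rangle=\sum_i\frac{\langle\nu_i,r\rangle^2}{f_i(x)} .
$$
Thus $r$ is orthogonal to all the $\nu_i$, so $r=0$ and $F(x)=z$.
\end{proof}

\begin{rmq}
The constants $c$ and $R$ involve only the vectors $\nu_i$, and not the numbers $\beta_i$. Hence one constant $L$ serves for all polytopes with given facet normals, whatever their combinatorial types. The last computation also shows that $dF_x$ is positive definite at every point, so $F$ is a diffeomorphism, as in \cite{bernig}.
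\end{rmq}

\section{Hilbert geometries quasi-isometric to a normed vector space}

This section is not needed for Theorem \ref{main}. It proves the converse, which is due to Colbois and Verovic \cite{cv}. The packing argument is theirs, and builds on \cite{fk}. Choosing the boundary points one after another lets us use Lemma \ref{birk}(i) in place of their estimate on Gromov products and their reduction to plane sections.

\begin{prop}\label{converse}
Let $\C$ be a convex domain and $V$ a finite-dimensional normed space. Suppose that a map $G\colon\C\to V$ and constants $A\geq1$, $B\geq0$ satisfy
$$
\frac1A\,d_\C(p,q)-B\leq\Vert G(p)-G(q)\Vert_V\leq A\,d_\C(p,q)+B
$$
for all $p,q\in\C$. Then $\C$ is a polytope.
\end{prop}

\begin{proof}
We may assume $0\in\C$ and $G(0)=0$. Suppose that $\C$ is not a polytope. We construct points $\xi_1,\xi_2,\ldots$ of $\partial\C$ and affine functions $g_1,g_2,\ldots$, positive on $\C$, such that
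$$
g_k(\xi_k)=0\quad\text{and}\quad g_j(\xi_k)>0\ \text{ for }j<k .
$$
Once $g_1,\ldots,g_{k-1}$ are chosen, the convex set $Q=\{g_1>0,\ldots,g_{k-1}>0\}$, which is $\R^n$ when $k=1$, contains $\C$. It differs from $\C$, since $\C$ is bounded and is not a polytope. A segment from $0$ to a point of $Q\setminus\C$ lies in $Q$ and meets $\partial\C$ at a point $\xi_k$. A supporting hyperplane of $\C$ at $\xi_k$ then provides $g_k$.

For $t>0$, put $x_k(t)=(1-e^{-2t})\,\xi_k\in\C$. If $-s_k\xi_k$ is the other end of the chord through $0$ and $\xi_k$, then
$$
d_\C\bigl(0,x_k(t)\bigr)=t+\frac12\ln\frac{s_k+1-e^{-2t}}{s_k}=t+O(1).
$$
For $j<k$, we have $g_j\bigl(x_j(t)\bigr)=e^{-2t}g_j(0)$, whereas $g_j\bigl(x_k(t)\bigr)\geq\min\{g_j(0),g_j(\xi_k)\}>0$. Lemma \ref{birk}(i) therefore gives
$$
d_\C\bigl(x_j(t),x_k(t)\bigr)\geq t-O(1).
$$
The error terms depend on $j$ and $k$, but not on $t$.

Now fix any $N$. For $t$ large enough, the $N$ points $G\bigl(x_k(t)\bigr)/t$, $1\leq k\leq N$, lie in the closed ball of $V$ of centre $0$ and radius $2A$, at mutual distances at least $1/(2A)$. As $N$ is arbitrary, this contradicts the compactness of that ball.
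\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main} gives (1)$\Rightarrow$(2), and Proposition \ref{converse} gives (5)$\Rightarrow$(1). The implications (2)$\Rightarrow$(3)$\Rightarrow$(5) and (4)$\Rightarrow$(5) are immediate. The implication (1)$\Rightarrow$(4), due to B.~Lins \cite{lins}, is contained in Lemma \ref{birk}(ii): the map $x\mapsto(\ln f_1(x),\ldots,\ln f_m(x))$ is an isometric embedding into $\R^m/\R(1,\ldots,1)$ endowed with the norm $\frac12(\max_i w_i-\min_i w_i)$.
\end{proof}

\end{document}
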